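\documentclass[10pt,a4paper]{amsart}
\usepackage[left=2.8cm,right=2.8cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{para}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\an}{\mathrm{an}}
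\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\ket}{\mathrm{k\acute{e}t}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\colim}{colim}

\title[Perfectoidness via Kummer Characters]{Perfectoidness via Kummer Characters and Vanishing of Completed Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.~He proved that the integral completed cohomology of every Shimura variety vanishes above the middle degree, by way of a criterion for pointwise perfectoidness in terms of geometric Sen operators. We give short proofs of the criterion and of the vanishing theorem, starting from the same computation of Sen operators by Pan and Rodr\'iguez Camargo. The criterion follows from an elementary estimate in Kummer extensions of degree $p$ and the inverse function theorem. For the vanishing, Berkovich's \'etale cohomology gives a bound that is too large by one, and the K\"unneth formula removes the excess. No comparison between \'etale and coherent cohomology is needed.
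\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{para}
Let $(G,X)$ be a Shimura datum and $p$ a prime number. Each neat compact open subgroup $K\subseteq G(\mathbb{A}_f)$ determines a smooth quasi-projective complex variety $\Sh_K$ with set of points $G(\Q)\backslash(X\times G(\mathbb{A}_f))/K$, whose dimension $d$ does not depend on $K$. Keeping a compact open subgroup $K^p\subseteq G(\mathbb{A}_f^p)$ fixed and shrinking the level at $p$, Emerton \cite{Eme} defined the \emph{completed cohomology}
\begin{align}
\wt H^q(K^p,\Z_p)=\lim_n\ \colim_{K_p\subseteq G(\Q_p)}H^q_\et(\Sh_{K^pK_p},\Z/p^n\Z),
\end{align}
which plays the part of a space of $p$-adic automorphic forms. The following prediction is now a theorem of T.~He \cite{He}, and our purpose is to give it a short proof.
\end{para}

\begin{conj}[{Calegari-Emerton \cite[1.5]{CE}}]\label{conj}
We have $\wt H^q(K^p,\Z_p)=0$ for $q>d$.
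\end{conj}

\begin{para}
Scholze \cite{Sch15} showed that Shimura varieties of Hodge type become perfectoid at infinite level, and deduced for them the analogue of \ref{conj} with compact supports. Shen \cite{Shen} and Hansen-Johansson \cite{HJ} carried the method to abelian and pre-abelian type, the latter obtaining \ref{conj} itself in that generality. Extending Pan's work on modular curves \cite{Pan}, Rodr\'iguez Camargo \cite{RCsen,RCcoh} computed the geometric Sen operators of an arbitrary Shimura variety and obtained \ref{conj} after inverting $p$. The integral statement was settled in \cite{He}, by showing that this computation forces the completed residue fields at infinite level to be perfectoid and the boundary to be highly ramified, and that these two properties are enough. Perfectoidness of the whole tower has since been obtained beyond pre-abelian type, under hypotheses on integral models \cite{Par} or on the size of $p$ \cite{Can}. As far as we know, the proof in \cite{He} has remained the only one that covers all Shimura data and all primes.
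\end{para}

\begin{para}
That proof builds Faltings extensions and estimates differents for non-discrete valuation rings by means of almost ring theory. It extends a uniformization theorem of Temkin in order to define arithmetic and geometric Sen operators at each point, and compares them with those of Rodr\'iguez Camargo. It concludes with Faltings' main comparison theorem for singular models and cohomological descent in the Faltings topos.

We keep the intermediate statements of \cite{He} and prove them without these tools. The only input specific to Shimura varieties is the same as there, namely the theorem of Pan and Rodr\'iguez Camargo (\ref{thm:RC}), which we quote together with the definition of the operators it concerns (\ref{para:sen}). The other results that we use are classical ones on valuation fields and \'etale cohomology. None of our proofs relies on a result of \cite{He}.
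\end{para}

\begin{para}
We begin with fields. Let $F$ be a complete valuation field over $\Q_p$ containing the $p$-power roots of unity, $G_F$ its absolute Galois group, and $C$ its completed algebraic closure. Each $u\in F^\times$ has a Kummer character $\xi_u:G_F\to\Z_p$. Let $F^\cb$ be the set consisting of $0$ and of those $u$ for which $\xi_u$ is a coboundary in $C$, i.e., is of the form $\sigma\mapsto\sigma(x)-x$ with $x\in C$.
\end{para}

\begin{thm}[{see \ref{lem:subfield} and \ref{thm:field}}]\label{intro:field}
The set $F^\cb$ is a subfield of $F$, algebraically closed in $F$. It is dense if and only if $F$ is perfectoid.
\end{thm}

\begin{para}
This contains \cite[1.8]{He} (see \ref{rem:faltings}), and we take from there the idea, going back to Tate \cite{Tate}, that a bounded normalized trace on $F(u^{1/p^\infty})$ prevents $\xi_u$ from being a coboundary. What changes is the way to bound the trace. We show that if $u$ is far from the $p$-th powers of $F$, then the powers of $u^{1/p}$ form a nearly orthogonal basis of $F(u^{1/p})$, and $u^{1/p}$ is even farther from the $p$-th powers of that field (\ref{lem:step}). The device behind this estimate, factoring polynomials of degree less than $p$, is traditional in valuation theory (cf.\ \cite{Kap,Ax}). The first assertion of \ref{intro:field} is read off from the Galois invariants of $B_{\mathrm{dR}}^+/\mathrm{Fil}^2$, whose relation to deep ramification was studied by Iovita-Zaharescu \cite{IZ} and Ohkubo \cite{Ohk}.
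\end{para}

\begin{para}\label{intro:setup}
Next, let $L$ be an algebraically closed valuation field over $\Q_p$, $Y$ a smooth $L$-scheme of finite type, and $U\subseteq Y$ the complement of a normal crossings divisor $D$. Let $\wt U\to U$ be a pro-finite \'etale torsor under a compact $p$-adic analytic group, and $\wt Y$ the integral closure of $Y$ in $\wt U$. A \emph{valuative point} of $\wt Y$ is a point whose residue field is endowed with an absolute value extending that of $L$.
\end{para}

\begin{thm}[{see \ref{thm:sen} and \ref{cor:senK}, cf.\ \cite[1.17]{He}}]\label{intro:sen}
Suppose that the geometric Sen action of the torsor is injective at a valuative point $\wt y$ of $\wt Y$. Then the completed residue field of $\wt y$ is perfectoid, and the equations of the branches of $D$ have compatible systems of $p$-power roots in $\cO^\sh_{\wt Y,\wt y}$.

The same holds over a complete discrete valuation field with perfect residue field in place of $L$, provided that $\kappa(\wt y)$ contains the $p$-power roots of unity.
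\end{thm}

\begin{para}
By their very definition, the Sen operators $\theta_1,\dots,\theta_d$ attached to coordinates $t_1,\dots,t_d$ come with an invertible matrix $P$ on which the local Galois group acts by $\sigma(P)=P\exp(\sum_i\xi_{t_i}(\sigma)\theta_i)$. If the $\theta_i$ are linearly independent, the inverse function theorem extracts from $P$ elements $x_i$ with $\sigma(x_i)-x_i=\xi_{t_i}(\sigma)$, in the spirit of Sen's arguments in \cite{Sen}. Then \ref{intro:field} gives the perfectoidness. As in \cite{He}, restricting the same identity to the inertia group gives the ramification. Arithmetic Sen operators play no role, which is why no model over a discrete valuation field is required.

The passage to cohomology rests on the following statement, in which smoothness is not assumed.
\end{para}

\begin{thm}[{see \ref{thm:cd}}]\label{intro:cd}
Let $\wt Y$ be a scheme integral over a proper $L$-scheme of dimension $d$. If the completed residue field of every valuative point of $\wt Y$ is perfectoid, then $H^q_\et(\wt Y,\cM)=0$ for every $q>d$ and every sheaf $\cM$ of $\Z/p^n\Z$-modules.
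\end{thm}

\begin{para}
The proof has two steps.
\begin{enumerate}
\item The Berkovich space of a variety of dimension $d$ has topological dimension $d$, and a perfectoid field has $p$-cohomological dimension at most $1$. The spectral sequence by which Berkovich bounds cohomological dimensions \cite[\S4.2]{Ber93} thus gives the vanishing for $q>d+1$.
\item The hypothesis is inherited by $\wt Y\times_L\wt Y$. A nonzero class of degree $d+1$ would have a nonzero external square of degree $2d+2$, which the first step forbids.
\end{enumerate}
Taking products to remove a constant error is a familiar device, used for instance by Deligne \cite[\S7]{Del}. For towers with a perfectoid limit, vanishing theorems of this kind were obtained by Scholze \cite[17.3]{Sch14} and Reinecke \cite{Rei} through coherent cohomology. Esnault \cite{Esn} and Bhatt \cite{Bha} gave proofs within \'etale cohomology for the tower of $p$-th power maps of projective space. These exploit ramification along an ample divisor, which is not available for compact Shimura varieties.

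With a standard computation along the boundary, \ref{intro:cd} yields the vanishing criterion \cite[1.19]{He} (see \ref{cor:open}), and hence the following form of \ref{conj}.
\end{para}

\begin{thm}[{see \ref{thm:shimura}, cf.\ \cite[1.22]{He}}]
For every Shimura datum, every prime $p$, every $K^p$, and all integers $q>d$ and $n\geq0$, we have
\begin{align}
\colim_{K_p\subseteq G(\Q_p)}H^q_\et(\Sh_{K^pK_p},\Z/p^n\Z)=0.
\end{align}
The same holds for cohomology with compact supports.
\end{thm}

\begin{para}
After fixing notation in Section \ref{sec:notation}, we prove the criterion for fields in Section \ref{sec:field} and deduce the criterion by Sen operators in Section \ref{sec:sen}. Section \ref{sec:cd}, which is independent of Section \ref{sec:sen}, contains the vanishing theorems. They are applied to Shimura varieties in Section \ref{sec:shimura}.
\end{para}

\section{Notation and Conventions}\label{sec:notation}

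\begin{para}
A \emph{valuation field} is an extension $F$ of $\Q_p$ endowed with a real-valued absolute value extending the $p$-adic one. We write $\cO_F$ for its valuation ring and $\wh F$ for its completion. It is \emph{pre-perfectoid} if its valuation is not discrete and the Frobenius of $\cO_F/p\cO_F$ is surjective; equivalently, if $\wh F$ is perfectoid \cite[3.1]{Sch12}. In any valuation field, the multinomial formula gives
\begin{align}
|(x_1+\dots+x_k)^p-(x_1^p+\dots+x_k^p)|&\leq|p|\max_i|x_i|^p,\label{eq:sum}\\
|(x^p-a^p)-(x-a)^p|&\leq|p|\max(|x|,|a|)^p.\label{eq:diff}
\end{align}
\end{para}

\begin{para}\label{para:AST}
For a complete valuation field $F$, we denote by $\ol F$ an algebraic closure, by $C$ the completion of $\ol F$, and by $G_F$ the Galois group of $\ol F/F$. The Ax-Sen-Tate theorem \cite{Ax} states that $C^H$ is the closure of $\ol F{}^H$ for every closed subgroup $H$ of $G_F$. We choose a compatible system $(\zeta_m)_{m>0}$ of primitive roots of unity and use it to omit Tate twists. The cohomology of a scheme is always \'etale cohomology.
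\end{para}

\begin{para}
Let $S$ be a scheme over a valuation field $L$. A \emph{valuative point} of $S$ is a point $s\in S$ together with an absolute value on $\kappa(s)$ extending that of $L$. Since absolute values extend to arbitrary field extensions, every point underlies a valuative point. We call $S$ \emph{pointwise perfectoid} if $\kappa(s)$ is pre-perfectoid for every valuative point $s$. This is the stalkwise perfectoidness of \cite{He}.
\end{para}

\begin{para}\label{para:tower}
Let $Y$ be a smooth scheme of finite type over a field of characteristic $0$, $D\subseteq Y$ a normal crossings divisor, $U=Y\setminus D$, and $\wt U=\lim U_\lambda$ a cofiltered limit of finite \'etale $U$-schemes. We denote by $Y_\lambda$ and $\wt Y=\lim Y_\lambda$ the integral closures of $Y$ in $U_\lambda$ and $\wt U$.

Let $\wt y\in\wt Y$ be a point with image $y\in Y$, and let $t_1,\dots,t_r$ be equations of the branches of $D$ in the strict Henselization $\cO^\sh_{Y,y}$. Following \cite{He}, we say that $\wt Y$ is \emph{$p$-infinitely ramified} at $\wt y$ if each $t_i$ has a compatible system of $p$-power roots in $\cO^\sh_{\wt Y,\wt y}$. The units of $\cO^\sh_{Y,y}$ have such roots, so the choice of equations does not matter.
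\end{para}

\section{Kummer Characters of Valuation Fields}\label{sec:field}
We characterize perfectoid fields by their Kummer characters (see \ref{thm:field}). The main point is an estimate in an extension of degree $p$ which improves when it is iterated (see \ref{lem:step}).

\begin{para}
Throughout this section, $F$ is a complete valuation field containing the $p$-power roots of unity. For $u\in F^\times$, the \emph{Kummer character} $\xi_u:G_F\to\Z_p$ is defined by $\sigma(u^{1/p^n})=\zeta_{p^n}^{\xi_u(\sigma)}u^{1/p^n}$; it is independent of the choice of the roots. We denote by $F^\cb$ the set consisting of $0$ and of those $u\in F^\times$ for which there exists $x\in C$ with
\begin{align}\label{eq:cb}
\sigma(x)-x=\xi_u(\sigma)
\end{align}
for all $\sigma\in G_F$. It contains every element having a compatible system of $p$-power roots in $F$.
\end{para}

\begin{lem}\label{lem:subfield}
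\leavevmode
\begin{enumerate}
\item If \eqref{eq:cb} holds for all $\sigma$ in an open subgroup $H$ of $G_F$, then $u\in F^\cb$.
\item The set $F^\cb$ is a subfield of $F$, algebraically closed in $F$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The element $\tau(x)-\xi_u(\tau)$ depends only on the coset $\tau H$. The average of these elements over $G_F/H$ satisfies \eqref{eq:cb} on all of $G_F$.

(2) Consider Fontaine's ring $B=B^+_{\mathrm{dR}}(C)/\mathrm{Fil}^2$ (\cite[\S1.5]{Fon}, \cite[\S3]{BMS}). It has a $G_F$-equivariant surjection onto $C$, whose kernel has square zero and is the $C$-line spanned by $\mu=[\epsilon]-1$, where $\epsilon=(\zeta_{p^n})_n$. The element $\mu$ is fixed by $G_F$, and $[\epsilon^a]=1+a\mu$ for $a\in\Z_p$.

Let $u\in F^\times$ and let $u^\flat$ be a compatible system of $p$-power roots of $u$. The lifts of $u$ to $B$ are the elements $[u^\flat](1-x\mu)$ with $x\in C$, and
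\begin{align}
\sigma\big([u^\flat](1-x\mu)\big)=[u^\flat]\big(1-(\sigma(x)-\xi_u(\sigma))\mu\big).
\end{align}
So $u$ has a $G_F$-invariant lift if and only if $u\in F^\cb$. In other words, $F^\cb$ is the image of $B^{G_F}\to C^{G_F}=F$. It is a field, since an element of $B$ with nonzero image in $C$ is invertible.

Suppose that $u\in F$ is algebraic over $F^\cb$, and lift its minimal polynomial to $B^{G_F}[T]$. As $u$ is a simple root, it lifts to a unique root in $B$. By uniqueness this root is $G_F$-invariant, so $u\in F^\cb$.
\end{proof}

\begin{para}
For a valuation field $E$ and $u\in E^\times$, we measure the relative distance from $u$ to the $p$-th powers by
\begin{align}
\delta_E(u)=\inf_{a\in E}\frac{|u-a^p|}{|u|}\in[0,1].
\end{align}
\end{para}

\begin{lem}\label{lem:iterate}
If there exists $c<1$ such that $\delta_F(u)<c$ for all $u\in F^\times$, then $F$ is perfectoid.
\end{lem}
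\begin{proof}
Every $u\in\cO_F$ can be written as $a^p+u'$ with $a\in\cO_F$ and $|u'|\leq c|u|$. Repeating this $k$ times, where $c^k\leq|p|$, we get $u\equiv a_1^p+\dots+a_k^p\equiv(a_1+\dots+a_k)^p$ modulo $p$. The valuation is not discrete because $F$ contains all the $\zeta_{p^n}$.
\end{proof}

\begin{lem}\label{lem:step}
Let $E$ be a complete valuation field, $c$ a real number with $|p|^{1/(p+1)}<c<1$, and $u\in E^\times$ an element with $\delta_E(u)\geq c$. Let $v$ be a $p$-th root of $u$, so that $E'=E(v)$ has degree $p$ over $E$.
\begin{enumerate}
\item For $x=a_0+a_1v+\dots+a_{p-1}v^{p-1}$ with $a_i\in E$, we have $\max_i|a_iv^i|\leq c^{-1}|x|$.
\item We have $\delta_{E'}(v)\geq c^{1/p}$.
\end{enumerate}
\end{lem}
\begin{proof}
We first show that every $\alpha\in\ol E$ of degree $m<p$ over $E$ satisfies
\begin{align}\label{eq:far}
|v-\alpha|\geq c^{1/p}\max(|v|,|\alpha|).
\end{align}
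We may assume that $|\alpha|=|v|$. If $\alpha\in E$, then $c|u|\leq|u-\alpha^p|\leq\max(|v-\alpha|^p,|p||u|)$ by \eqref{eq:diff}, and we conclude because $|p|<c$. In general, $m$ is prime to $[E':E]$, so the conjugates of $\alpha$ over $E$ remain conjugate over $E'$. They are therefore all at the same distance from $v$. Since $|m|=1$, their mean $a\in E$ satisfies $|v-\alpha|\geq|v-a|\geq c^{1/p}|v|$.

(1) We may assume that $x\neq0$. Write $\sum_ia_iT^i=a_k\prod_{j=1}^k(T-\alpha_j)$ with $k<p$. Each $\alpha_j$ has degree less than $p$ over $E$. Expanding the product and using \eqref{eq:far}, we get
\begin{align}
\max_i|a_iv^i|\leq|a_k|\prod_{j=1}^k\max(|v|,|\alpha_j|)\leq c^{-k/p}|a_k|\prod_{j=1}^k|v-\alpha_j|\leq c^{-1}|x|.
\end{align}

(2) We must show that $|v-x^p|\geq c^{1/p}|v|$ for every $x=\sum_{i<p}a_iv^i$ in $E'$, and we may assume that $|x|^p=|v|$. The element $b=\sum_i(a_iv^i)^p=\sum_ia_i^pu^i$ lies in $E$. By \eqref{eq:sum}, part (1), the bound $|p|<c^{p+1}$ and \eqref{eq:far}, we have
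\begin{align}
|x^p-b|\leq|p|c^{-p}|v|<c|v|<c^{1/p}|v|\leq|v-b|.
\end{align}
Hence $|v-x^p|=|v-b|\geq c^{1/p}|v|$.
\end{proof}

\begin{thm}\label{thm:field}
The field $F$ is perfectoid if and only if $F^\cb$ is dense in $F$.
\end{thm}
\begin{proof}
If $F$ is perfectoid, every element of $\cO_F$ is congruent modulo $p$ to an element having a compatible system of $p$-power roots \cite[3.4]{Sch12}. Such elements therefore generate a dense subfield, which is contained in $F^\cb$.

For the converse, fix $c$ with $|p|^{1/(p+1)}<c<1$. We claim that $\delta_F(u)<c$ for every nonzero $u\in F^\cb$. If $F^\cb$ is dense, the same inequality then holds for every $u\in F^\times$, as one sees by choosing $u'\in F^\cb$ with $|u-u'|<c|u|$. So the theorem follows from the claim and \ref{lem:iterate}.

Suppose that $\delta_F(u)\geq c$, and put $F_n=F(u^{1/p^n})$ and $F_\infty=\bigcup_nF_n$. By induction, \ref{lem:step}.(2) gives $\delta_{F_n}(u^{1/p^n})\geq c^{1/p^n}$. With $v=u^{1/p^{n+1}}$, the map $p^{-1}\Tr_{F_{n+1}/F_n}$ sends $\sum_{i<p}a_iv^i$ to $a_0$, so its norm is at most $c^{-1/p^n}$ by \ref{lem:step}.(1). Since $\sum_{n\geq0}p^{-n}\leq2$, the maps $p^{-n}\Tr_{F_n/F}$ all have norm at most $c^{-2}$. They thus glue and extend to a continuous $F$-linear map
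\begin{align}
T:\wh{F_\infty}\longrightarrow F,
\end{align}
which is the identity on $F$ and satisfies $T\circ\sigma=T$ for all $\sigma\in G_F$.

Let $x\in C$ satisfy \eqref{eq:cb}. It is fixed by $\Gal(\ol F/F_\infty)$, so it lies in $\wh{F_\infty}$ (\ref{para:AST}). Then $\xi_u(\sigma)=T(\sigma(x)-x)=0$ for all $\sigma\in G_F$. So $u$ is a $p$-th power in $F$, contrary to $\delta_F(u)\geq c$.
\end{proof}

\begin{cor}\label{cor:compositum}
If two perfectoid subfields $F_1$ and $F_2$ of $F$ generate a dense subfield, then $F$ is perfectoid.
\end{cor}
\begin{proof}
As just recalled, the elements having a compatible system of $p$-power roots in $F_i$ generate a dense subfield of $F_i$. They lie in $F^\cb$. So the closure of $F^\cb$ is a field containing $F_1$ and $F_2$, and \ref{thm:field} applies.
\end{proof}

\begin{rem}\label{rem:faltings}
In \cite[1.8]{He}, one is given a Henselian valuation field $E$ containing $\ol{\Q}_p$, and the hypothesis amounts to the vanishing of the coboundary map of its Faltings extension. By construction, that map sends $\mathrm{d}\log u$ to the class of $\xi_u$. Thus $E\subseteq(\wh E)^\cb$, and $E$ is pre-perfectoid by \ref{thm:field}. The $p$-divisibility of the differentials of $\cO_E$ follows, since every element of $\cO_E$ has the form $a^p+pb$ with $a,b\in\cO_E$.
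\end{rem}

The last lemma of this section serves only to state the criterion over a discrete valuation field (\ref{cor:senK}). It is not needed for Shimura varieties.

\begin{lem}\label{lem:descent}
Let $K\subseteq F$ be a complete discrete valuation subfield with perfect residue field, and $\ol K$ its algebraic closure in $\ol F$. If $\ol KF$ is pre-perfectoid, then $F$ is perfectoid.
\end{lem}
\begin{proof}
Let $u\in F^\times$. The value group of $\ol KF$ is $p$-divisible \cite[3.2]{Sch12}, so there exists $a\in\ol KF$ with $|u-a^p|\leq|p||u|$. We have $a\in K'F$ for some finite Galois extension $K'$ of $K_\infty=\bigcup_nK(\zeta_{p^n})$. Put $\Sigma=\Gal(K'F/F)\subseteq\Gal(K'/K_\infty)$.

By \cite[\S3.2, Proposition 9]{Tate}, $\Tr_{K'/K_\infty}(\cO_{K'})$ contains the maximal ideal of $\cO_{K_\infty}$. So $K'$ has an element of trace $1$ and of absolute value at most $|p|^{-1/(2p)}$. Summing its translates by representatives of $\Sigma\backslash\Gal(K'/K_\infty)$, we obtain $w\in K'$ with the same bound and with $\sum_{\sigma\in\Sigma}\sigma(w)=1$.

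Put $b=\sum_{\sigma\in\Sigma}\sigma(wa)\in F$, so that $b-a=\sum_\sigma\sigma(w)(\sigma(a)-a)$. We have $|\sigma(a)-a|^p\leq|p||u|$ by \eqref{eq:diff}, hence $|b-a|^p\leq|p|^{1/2}|u|$. Using \eqref{eq:diff} again, we get $|u-b^p|\leq|p|^{1/2}|u|$. We conclude by \ref{lem:iterate}.
\end{proof}

\section{Geometric Sen Operators at Valuative Points}\label{sec:sen}
We show that the linear independence of the geometric Sen operators at a point makes the Kummer characters of the coordinates coboundaries (see \ref{lem:log}). Both perfectoidness and $p$-infinite ramification follow (see \ref{thm:sen}).

\begin{lem}\label{lem:log}
Let $F$ be a complete valuation field, $\Pi$ a profinite group acting on $C$ through a continuous homomorphism $\Pi\to G_F$, and $\chi=(\chi_1,\dots,\chi_d):\Pi\to\Z_p^d$ a continuous homomorphism. Let $\theta_1,\dots,\theta_d\in\mathrm{M}_n(C)$ be commuting matrices, fixed by $\Pi$ and linearly independent over $C$. Suppose that $P\in\GL_n(C)$ satisfies
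\begin{align}
\sigma(P)=P\exp\Big(\sum_i\chi_i(\sigma)\theta_i\Big)
\end{align}
for all $\sigma$ in an open subgroup of $\Pi$. Then there exist $x_1,\dots,x_d\in C$ such that $\sigma(x_i)-x_i=\chi_i(\sigma)$ for all $\sigma$ in an open subgroup of $\Pi$.
\end{lem}
\begin{proof}
Complete $\theta_1,\dots,\theta_d$ to a basis of $\mathrm{M}_n(C)$ by adding some of the standard basis matrices, and let $N$ be the span of the latter. It is stable under $\Pi$. The map
\begin{align}
\Phi(S,x)=(1+S)\exp\Big(\sum_ix_i\theta_i\Big),\qquad(S,x)\in N\times C^d,
\end{align}
is analytic near $0$, commutes with $\Pi$, and has invertible differential at $0$. By the inverse function theorem \cite[Part II, Chapter II]{SerLie}, it maps a small ball $\mathcal{B}$ around $0$ bijectively onto a neighborhood of $1$ in $\GL_n(C)$. We take the ball for the maximum norm, so that $\mathcal{B}$ is a $\Pi$-stable additive subgroup.

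As $\ol F$ is dense in $C$, there exists $Q\in\GL_n(\ol F)$ such that $QP=\Phi(S,x)$ with $(S,x)\in\mathcal{B}$. For $\sigma$ in a small open subgroup of $\Pi$, we have $\sigma(Q)=Q$ and $(0,\chi(\sigma))\in\mathcal{B}$, and therefore
\begin{align}
\Phi(\sigma(S),\sigma(x))=Q\sigma(P)=\Phi(S,x)\exp\Big(\sum_i\chi_i(\sigma)\theta_i\Big)=\Phi(S,x+\chi(\sigma)).
\end{align}
The injectivity of $\Phi$ on $\mathcal{B}$ gives $\sigma(x)=x+\chi(\sigma)$.
\end{proof}

\begin{para}\label{para:setup}
Let $L$ be an algebraically closed valuation field. We take $Y$, $D$ and $\wt U$ over $L$ as in \ref{para:tower}, with $Y$ of pure dimension $d$. We assume that $\wt U\to U$ is a torsor under a compact $p$-adic analytic group $\cG$, i.e., a group isomorphic to a closed subgroup of some $\GL_n(\Z_p)$.

Let $\cY$ and $\cY_\lambda$ be the adic spaces over $\wh L$ associated with $Y$ and $Y_\lambda$, with the log structures defined by $D$. The $\cY_\lambda$ are the finite Kummer \'etale covers of $\cY$ that extend the given covers of $U$ \cite[4.2.1]{DLLZ}, and $\wt\cY=\lim\cY_\lambda$ is a $\cG$-torsor on the pro-Kummer \'etale site of $\cY$. We denote by $\wh\cO$ the completed structure sheaf of this site. On a log affinoid perfectoid object, its sections are the completion of the union of the rings of functions at finite level \cite[5.4.3]{DLLZ}. In particular, they can be evaluated at points. A finite-dimensional continuous $\Q_p$-representation $V$ of $\cG$ defines a local system $V_\ket$, which is constant with value $V$ over $\wt\cY$.
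\end{para}

\begin{para}\label{para:sen}
The \emph{geometric Sen action} of the torsor is an $\wh\cO$-linear map
\begin{align}\label{eq:sen}
\varphi:\mathcal{H}om_{\cO_\cY}(\Omega^1_\cY(\log D),\wh\cO)\longrightarrow\wh\cO\otimes_{\Q_p}\Lie(\cG)_\ket,
\end{align}
whose formation is \'etale local on $\cY$. We recall its definition in coordinates from \cite[Theorem 2.4.4, \S3.2, Theorems 3.3.2 and 3.3.4]{RCsen}.

A \emph{toric chart} on an open affinoid $\cX\subseteq\cY$ is a morphism
\begin{align}
(t_1,\dots,t_d):\cX\longrightarrow\Spa\big(\wh L\langle T_1,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}\rangle\big)
\end{align}
which is a composite of rational localizations and finite \'etale maps, and such that $t_1\cdots t_r$ is an equation of $D$. Let $\cX_m$ be the cover obtained by adjoining $m$-th roots of all the $t_i$. Then $\cX_\infty=\lim_m\cX_m$ is log affinoid perfectoid, and is a torsor under $\Gamma=\wh\Z^d$, with $\gamma(t_i^{1/m})=\zeta_m^{\gamma_i}t_i^{1/m}$. We write $\chi_i(\gamma)$ for the image of $\gamma_i$ in $\Z_p$.

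Let $V$ be a representation of dimension $n$. After shrinking $\cX$ around any given point, there exist an integer $m>0$, a basis $e=(e_1,\dots,e_n)$ of $\wh\cO\otimes V_\ket$ over $\cX_\infty$, and commuting matrices $\Theta_1,\dots,\Theta_d\in\mathrm{M}_n(\cO(\cX_m))$ such that
\begin{align}\label{eq:decomp}
\gamma(e)=e\cdot\exp\Big(\sum_i\chi_i(\gamma)\Theta_i\Big)\qquad\text{for }\gamma\in m\Gamma.
\end{align}
The map $\varphi$ is characterized by the property that $\varphi(t_i\,\partial/\partial t_i)$ acts on $\wh\cO\otimes V_\ket$, through $\Lie(\cG)\to\End(V)$, with matrix $\Theta_i$ in the basis $e$. The sign convention has no effect on what follows.

Let $\wt y$ be a valuative point of $\wt Y$, $F$ the completion of $\kappa(\wt y)$, and $C$ the completion of $\ol F$. We obtain a $C$-point of $\wt\cY$, at which \eqref{eq:sen} specializes to a $C$-linear map
\begin{align}
\varphi_{\wt y}:\Hom_{\cO_Y}(\Omega^1_Y(\log D),C)\longrightarrow C\otimes_{\Q_p}\Lie(\cG).
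\end{align}
\end{para}

\begin{thm}\label{thm:sen}
With the notation of {\rm\ref{para:setup}} and {\rm\ref{para:sen}}, suppose that $\varphi_{\wt y}$ is injective. Then $\kappa(\wt y)$ is pre-perfectoid, and $\wt Y$ is $p$-infinitely ramified at $\wt y$.
\end{thm}
\begin{proof}
For the first assertion, it suffices by \ref{thm:field} to prove that $\kappa(\wt y)\subseteq F^\cb$. Let $y\in Y$ be the image of $\wt y$.

\emph{Step 1: coordinates.} Replacing $Y$ by an \'etale neighborhood of $\Spec(\ol F)\to Y$ changes neither $\varphi_{\wt y}$ nor the strict Henselizations. It replaces $F$ by a finite extension, which is harmless by \ref{lem:subfield}.(1). So we may assume that $Y$ is affine, with an \'etale morphism $(t_1,\dots,t_d):Y\to\mathbb{A}^d_L$ such that $t_1\cdots t_r$ is an equation of $D$ and $t_1(y)=\dots=t_r(y)=0$. For $i>r$, we replace $t_i$ by $1+p^kt_i$ with $k$ large and shrink $Y$, so that $t_i$ is a unit and $|t_i(y)|=1$.

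By the local structure of \'etale morphisms \cite[2.2.8]{Hub}, the $t_i$ form a toric chart on an open affinoid $\cX\subseteq\cY$ containing our point. We choose a faithful representation $V$ of $\cG$, shrink $\cX$, and take $m$, $e$ and $\Theta_i$ as in \eqref{eq:decomp}.

\emph{Step 2: the local Galois group.} Let $U_\infty\to U$ be the $\Gamma$-torsor of roots of $t_1,\dots,t_d$, and let $Z$ be the integral closure of $Y$ in $\wt U\times_UU_\infty$. The group $\Gamma$ acts on $\cO(Z)$ with ring of invariants $\cO(\wt Y)$. Choose a homomorphism $z:\cO(Z)\to\ol F$ extending $\cO(\wt Y)\to\kappa(\wt y)$, and consider the profinite group
\begin{align}
\Pi=\{(\sigma,\gamma)\in G_F\times\Gamma\ |\ \sigma\circ z=z\circ\gamma\}.
\end{align}
The group $\Gamma$ permutes the possible choices of $z$ transitively (apply \cite[V.\S2.2]{Bou} to its finite quotients). Hence $\Pi\to G_F$ is surjective. Its kernel is the inertia group $I\subseteq\Gamma$ of $z$, and we have (\cite[Chapitre X]{Ray})
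\begin{align}\label{eq:inertia}
\cO^\sh_{\wt Y,\wt y}=(\cO^\sh_{Z,z})^I.
\end{align}

\emph{Step 3: the period matrix.} The object $\cZ=\wt\cY\times_\cY\cX_\infty$ of the pro-Kummer \'etale site is log affinoid perfectoid \cite[\S5.3]{DLLZ}. Its finite levels are normal and finite over $\cX$, so they are the pullbacks to $\cX$ of the finite levels of $Z$. Thus $\wh\cO(\cZ)$ is a completion of $\cO(\cX)\otimes_{\cO(Y)}\cO(Z)$. Together with the evaluation map $\cO(\cX)\to F$, the map $z$ defines a continuous homomorphism $z:\wh\cO(\cZ)\to C$, and we still have $\sigma\circ z=z\circ\gamma$ for $(\sigma,\gamma)\in\Pi$.

Over $\cZ$, the module $\wh\cO\otimes V_\ket$ has two bases: the basis $e$, and a basis of $V$, which is fixed by $\Gamma$ because it is defined over $\wt\cY$. Let $\mathcal{P}\in\GL_n(\wh\cO(\cZ))$ express the first in terms of the second, and put $P=z(\mathcal{P})$ and $\theta_i=z(\Theta_i)$. For $\gamma\in m\Gamma$, we have $\gamma(\Theta_i)=\Theta_i$, and $\gamma(\mathcal{P})=\mathcal{P}\exp(\sum_i\chi_i(\gamma)\Theta_i)$ by \eqref{eq:decomp}. Applying $z$, we get
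\begin{align}\label{eq:period}
\sigma(\theta_i)=\theta_i,\qquad\sigma(P)=P\exp\Big(\sum_i\chi_i(\gamma)\theta_i\Big)
\end{align}
on the open subgroup of $\Pi$ where $\gamma\in m\Gamma$.

The matrix $P\theta_iP^{-1}$ is the image of $\varphi_{\wt y}(t_i\,\partial/\partial t_i)$ in $C\otimes\End(V)$. Since $\varphi_{\wt y}$ and $\Lie(\cG)\to\End(V)$ are injective, the $\theta_i$ are linearly independent. By \ref{lem:log}, there exist $x_1,\dots,x_d\in C$ and an open subgroup $\Pi'\subseteq\Pi$ such that
\begin{align}\label{eq:logs}
\sigma(x_i)-x_i=\chi_i(\gamma)\qquad\text{for }(\sigma,\gamma)\in\Pi'.
\end{align}

\emph{Step 4: conclusion.} If $t_i(y)\neq0$, evaluating $\sigma\circ z=z\circ\gamma$ on the $p$-power roots of $t_i$ shows that $\chi_i(\gamma)=\xi_{t_i(y)}(\sigma)$. The image of $\Pi'$ in $G_F$ is open, so \eqref{eq:logs} and \ref{lem:subfield}.(1) show that every $t_i(y)$ lies in $F^\cb$. So does every element of $L$, as $L$ is algebraically closed. Since $\kappa(\wt y)$ is algebraic over $L(t_1(y),\dots,t_d(y))$, we obtain $\kappa(\wt y)\subseteq F^\cb$ from \ref{lem:subfield}.(2).

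Finally, taking $\sigma=1$ in \eqref{eq:logs}, we see that each $\chi_i$ vanishes on an open subgroup of $I$. It then vanishes on $I$, because $\Z_p$ is torsion-free. Hence $I$ fixes the $p$-power roots of the $t_i$ in $\cO(Z)$, and these define elements of $\cO^\sh_{\wt Y,\wt y}$ by \eqref{eq:inertia}.
\end{proof}

\begin{cor}\label{cor:senK}
Suppose that $Y$, $D$ and the $\cG$-torsor $\wt U$ are given over a complete discrete valuation field $K$ with perfect residue field. Let $\wt y$ be a valuative point of $\wt Y$ whose residue field contains the $p$-power roots of unity, and let $\wt y'$ be a valuative point of $\wt Y_{\ol K}$ above it. If $\varphi_{\wt y'}$ is injective, then $\kappa(\wt y)$ is pre-perfectoid, and $\wt Y$ is $p$-infinitely ramified at $\wt y$.
\end{cor}
\begin{proof}
We apply \ref{thm:sen} with $L=\ol K$. The strict Henselizations at $\wt y$ and $\wt y'$ are the same, which gives the second assertion. Let $F$ be the completion of $\kappa(\wt y)$. The pre-perfectoid field $\kappa(\wt y')=\ol K\kappa(\wt y)$ is dense in $\ol KF$, so the first assertion follows from \ref{lem:descent}.
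\end{proof}

\begin{rem}
The hypothesis of \cite[1.17]{He} is phrased with the algebraic Sen action of \cite{HeSen}. At a valuative point it agrees with the one used here \cite[10.4]{He}, so \ref{cor:senK} is the same statement. One can also dispense with this comparison. The proof of \ref{thm:sen} uses the Sen action only through \eqref{eq:period}, and the algebraic action is defined over an \'etale neighborhood with coordinates by the same formula \eqref{eq:decomp}, supplied in that setting by Tsuji's descent theorem (\cite[14.2]{Tsu}, \cite[11.4, 11.21]{HeSen}). Evaluating it at the point gives \eqref{eq:period} again.
\end{rem}

\section{Cohomological Dimension of Pointwise Perfectoid Schemes}\label{sec:cd}
We first bound the cohomological dimension up to an error of one (see \ref{prop:weak}), and then remove the error by passing to a product (see \ref{thm:cd}). A local computation at the boundary extends the result to open varieties (see \ref{cor:open}). Throughout this section, $L$ is an algebraically closed valuation field.

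\begin{para}\label{para:berk}
Let $Y$ be a proper $L$-scheme of dimension $d$, and $Y^\an$ the Berkovich space of $Y_{\wh L}$. Its points are the valuative points $y$ of $Y$, and $\cH(y)$ denotes the completion of $\kappa(y)$. Let $\pi:Y^\an_\et\to|Y^\an|$ be the projection of the \'etale site to the underlying topological space. We use the following facts, where $\cN$ is any torsion abelian sheaf on $Y_\et$ and its pullbacks are denoted by the same letter.
\begin{enumerate}
\item We have $H^q(Y,\cN)=H^q(Y_{\wh L},\cN)=H^q(Y^\an_\et,\cN)$, by proper base change and \cite[\S7.1]{Ber93}.
\item The stalk of $R^i\pi_*\cN$ at $y$ is $H^i(\Spec(\cH(y)),\cN)$ \cite[4.2.4]{Ber93}.
\item The space $|Y^\an|$ is compact Hausdorff of topological dimension $d$ \cite[3.4.8]{Ber90}. So every abelian sheaf on it has zero cohomology in degrees greater than $d$.
\end{enumerate}
\end{para}

\begin{prop}\label{prop:weak}
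Let $Y$ be a proper $L$-scheme of dimension $d$, and $f:\wt Y\to Y$ an integral morphism with $\wt Y$ pointwise perfectoid. Then $H^q(\wt Y,\cM)=0$ for every $q>d+1$ and every sheaf $\cM$ of $\mathbb{F}_p$-modules.
\end{prop}
\begin{proof}
As $f$ is integral, $f_*$ is exact and commutes with base change \cite[VIII.5.6]{SGA4}. Put $\cN=f_*\cM$. By \ref{para:berk}.(1), the Leray spectral sequence of $\pi$ reads
\begin{align}
E_2^{j,i}=H^j(|Y^\an|,R^i\pi_*\cN)\Longrightarrow H^{i+j}(\wt Y,\cM).
\end{align}
By \ref{para:berk}.(3), it suffices to show that $R^i\pi_*\cN=0$ for $i>1$. By \ref{para:berk}.(2), the stalk of this sheaf at $y$ is $H^i(S,\cM)$, where $S=\wt Y\times_Y\Spec(\cH(y))$.

The scheme $S$ is integral over a field. So its underlying space is profinite, and its local rings are fields modulo their nilradicals. The Leray spectral sequence for $S_\et\to|S|$ therefore identifies $H^i(S,\cM)$ with the global sections of a sheaf on $|S|$ whose stalks are the groups $H^i(\Spec(\kappa(s)),\cM)$. It remains to show that each $\kappa(s)$ has $p$-cohomological dimension at most $1$.

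The field $\kappa(s)$ is algebraic over $\cH(y)$, hence is a Henselian valuation field. It is generated by $\cH(y)$ and $\kappa(\wt y)$, where $\wt y\in\wt Y$ is the image of $s$. Since $\kappa(y)\subseteq\kappa(\wt y)$ is dense in $\cH(y)$, the subfield $\kappa(\wt y)$ is dense in $\kappa(s)$. So the completion of $\kappa(s)$ is perfectoid by hypothesis. The absolute Galois group of a Henselian valuation field is that of its completion, and the absolute Galois group of a perfectoid field is that of its tilt \cite[3.7]{Sch12}. The tilt has characteristic $p$, so its $p$-cohomological dimension is at most $1$ \cite[II.\S2.2]{SerGal}.
\end{proof}

\begin{thm}\label{thm:cd}
Under the assumptions of {\rm\ref{prop:weak}}, we have $H^q(\wt Y,\cM)=0$ for every $q>d$ and every sheaf $\cM$ of $\Z/p^n\Z$-modules.
\end{thm}
\begin{proof}
By d\'evissage, we may assume that $\cM$ is killed by $p$. By \ref{prop:weak}, only the degree $q=d+1$ remains.

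The scheme $\wt Y\times_L\wt Y$ is integral over $Y\times_LY$, which is proper of dimension $2d$. The residue field of any of its valuative points is generated by the residue fields of the two projections. So $\wt Y\times_L\wt Y$ is pointwise perfectoid by \ref{cor:compositum}. The K\"unneth formula for proper schemes \cite[XVII.5.4.3]{SGA4} extends to $\wt Y$ by writing it as a cofiltered limit of finite $Y$-schemes. As $\mathbb{F}_p$ is a field, it gives an injection
\begin{align}
H^{d+1}(\wt Y,\cM)\otimes_{\mathbb{F}_p}H^{d+1}(\wt Y,\cM)\lhook\joinrel\longrightarrow H^{2d+2}(\wt Y\times_L\wt Y,\cM\boxtimes\cM).
\end{align}
The target is zero by \ref{prop:weak}, since $2d+2>2d+1$. Hence $H^{d+1}(\wt Y,\cM)=0$.
\end{proof}

\begin{lem}[{cf.\ \cite[9.5]{He}}]\label{lem:boundary}
Let $Y$, $D$ and $\wt U$ be as in {\rm\ref{para:tower}} over $L$, let $j:\wt U\to\wt Y$ be the inclusion, and put $\Lambda=\Z/p^n\Z$. If $\wt Y$ is $p$-infinitely ramified at every point, then $Rj_*\Lambda=\Lambda$.
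\end{lem}
\begin{proof}
Take $\wt y$, $y$ and $t_1,\dots,t_r$ as in \ref{para:tower}. Let $W$ and $\wt W$ be the complements of $D$ in the spectra of $\cO^\sh_{Y,y}$ and $\cO^\sh_{\wt Y,\wt y}$. The geometric stalk of $Rj_*\Lambda$ at $\wt y$ is $R\Gamma(\wt W,\Lambda)$. The strict Henselizations of the $Y_\lambda$ are normal domains, finite over $\cO^\sh_{Y,y}$, so $\wt W$ is a connected pro-finite \'etale cover of $W$.

Let $W_m\to W$ be the cover obtained by adjoining $m$-th roots of $t_1,\dots,t_r$. By Abhyankar's lemma, $W_\infty=\lim_mW_m$ is a universal cover of $W$, with group $\wh\Z^r$. By cohomological purity, $H^*(W_m,\Lambda)$ is the exterior algebra on the Kummer classes of the $t_i^{1/m}$ (see \cite[\S7]{Ill} for both facts). These classes vanish on $W_{mp^n}$, so $R\Gamma(W_\infty,\Lambda)=\Lambda$.

Write $\wt W=W_\infty/J$ for a closed subgroup $J\subseteq\wh\Z^r$. Then $R\Gamma(\wt W,\Lambda)=R\Gamma(J,\Lambda)$ by the Hochschild-Serre spectral sequence. By hypothesis, $J$ fixes the $p$-power roots of the $t_i$, so its image in $\Z_p^r$ is trivial. Thus $J$ has order prime to $p$, and $R\Gamma(J,\Lambda)=\Lambda$.
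\end{proof}

\begin{cor}[{cf.\ \cite[1.19]{He}}]\label{cor:open}
Let $Y$, $D$ and $\wt U=\lim U_\lambda$ be as in {\rm\ref{para:tower}}, with $Y$ proper of dimension $d$ over $L$. Suppose that $\wt Y$ is pointwise perfectoid. Then $\colim_\lambda H^q_c(U_\lambda,\Z/p^n\Z)=0$ for $q>d$. If moreover $\wt Y$ is $p$-infinitely ramified at every point, then
\begin{align}
H^q(\wt U,\Z/p^n\Z)=\colim_\lambda H^q(U_\lambda,\Z/p^n\Z)=0\qquad\text{for }q>d.
\end{align}
\end{cor}
\begin{proof}
Cohomology commutes with these limits \cite[VII.5.8]{SGA4}. So the first colimit is $H^q(\wt Y,j_!\Lambda)$, and the second is $H^q(\wt U,\Lambda)$, which equals $H^q(\wt Y,\Lambda)$ by \ref{lem:boundary}. Both vanish by \ref{thm:cd}.
\end{proof}

\section{Completed Cohomology of Shimura Varieties}\label{sec:shimura}
We recall the theorem of Pan and Rodr\'iguez Camargo (see \ref{thm:RC}) and deduce Conjecture \ref{conj} from it (see \ref{thm:shimura}).

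\begin{para}\label{para:shimura}
Let $(G,X)$ be a Shimura datum and $K^p\subseteq G(\mathbb{A}^p_f)$ a compact open subgroup. We take $L=\mathbb{C}_p$, fix an isomorphism of fields $\mathbb{C}\cong L$, and use it to regard the Shimura varieties as $L$-schemes. This does not change their \'etale cohomology.

Choose a compact open subgroup $K_p^0\subseteq G(\Q_p)$ such that $K^pK_p^0$ is neat, and put
\begin{align}
U=\Sh_{K^pK_p^0},\qquad\wt U=\lim_{K_p\subseteq K_p^0}\Sh_{K^pK_p}.
\end{align}
Then $\wt U\to U$ is a pro-finite \'etale torsor under a compact $p$-adic analytic group $\cG$, which is a quotient of $K_p^0$ \cite[\S4.1]{RCcoh}. Let $Y$ be a smooth projective toroidal compactification of $U$ whose boundary $D$ is a normal crossings divisor \cite[9.21, 12.4]{Pink}. We are in the situation of \ref{para:setup}.
\end{para}

\begin{thm}[{Rodr\'iguez Camargo \cite[Theorem 5.2.5]{RCcoh}; Pan \cite[4.2.7]{Pan} for modular curves}]\label{thm:RC}
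In the situation of {\rm\ref{para:shimura}}, the dual
\begin{align}
\wh\cO\otimes_{\Q_p}\Lie(\cG)^\vee_\ket\longrightarrow\wh\cO\otimes_{\cO_\cY}\Omega^1_\cY(\log D)
\end{align}
of the geometric Sen action \eqref{eq:sen} is surjective.
\end{thm}

\begin{thm}\label{thm:shimura}
Let $d$ be the dimension of the Shimura varieties attached to $(G,X)$. For all integers $q>d$ and $n\geq0$, we have
\begin{align}
\colim_{K_p\subseteq G(\Q_p)}H^q(\Sh_{K^pK_p},\Z/p^n\Z)=0\quad\text{and}\quad\colim_{K_p\subseteq G(\Q_p)}H^q_c(\Sh_{K^pK_p},\Z/p^n\Z)=0.
\end{align}
In particular, $\wt H^q(K^p,\Z_p)=0$ for $q>d$.
\end{thm}
\begin{proof}
A surjection of finite locally free modules splits locally, so \ref{thm:RC} shows that $\varphi_{\wt y}$ is injective at every valuative point $\wt y$ of $\wt Y$. By \ref{thm:sen}, the scheme $\wt Y$ is pointwise perfectoid. It is also $p$-infinitely ramified at every point, since every point underlies a valuative one. The two colimits vanish by \ref{cor:open}, and the last assertion follows by taking the limit over $n$.
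\end{proof}

\end{document}
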